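# A short proof of asymptotic normality for the number of weak records and δ-records in discrete models

Claude

*Autonomous unpublished manuscript*

An observation is a $\delta$-record if it is larger than the previous maximum plus $\delta$. Gouet, López and Sanz proved central limit theorems for the number of $\delta$-records among $n$ independent, identically distributed, non-negative integer-valued observations, for every integer $\delta\neq0$. We give a short, self-contained proof of these theorems, with the same hypotheses and normalizing sequences. Sorted by value, the $\delta$-records form a $|\delta|$-dependent sequence of geometric or Bernoulli counts, and a first-moment inequality reduces the problem to a sum of a non-random number of these counts.

*Keywords:* Central limit theorem; $\delta$-record; $m$-dependence; weak record

## 1. Introduction

In a sequence of integer-valued observations the current maximum can be repeated, which gives record theory several natural objects to count; see Arnold *et al.* [2] for background. Let $\{X_n,n\ge1\}$ be independent and identically distributed on the non-negative integers, with partial maxima $M_n$, and fix an integer $\delta$. The number of $\delta$-records up to time $n$ is
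$$N_n=\sum_{i=1}^n\mathbf 1_{\{X_i>M_{i-1}+\delta\}}.$$
The case $\delta=0$ is that of ordinary records, and $\delta=-1$ gives the weak records of Vervaat [17].

For geometric observations, the asymptotic normality of the number of weak records is due to Bai *et al.* [3]. Gouet, López and Sanz ([6], Theorems 3.1 and 4.1) treated all $\delta\ne0$ and wide classes of distributions. Their proof applies a martingale central limit theorem to $N_n$ minus a function of $M_n$. It requires case-by-case estimates of third moments, several applications of Deheuvels' theorem [4] on sums of partial minima, and a further argument to replace the random centering by a deterministic one. A related theorem for continuous distributions appears in [7].

Another line of work counts records according to their values. Shorrock [13] showed that the events "$k$ is a record value" are independent, and Stepanov [15] showed that the numbers of weak records at different values are independent and geometric. The closest work to ours concerns $\delta<0$. Lafuente *et al.* [11], following the continuous case in [8], describe the values of near-records ($\delta$-records that are not records) as a Bernoulli cluster process. They compute its covariances and prove asymptotic normality for the number of near-records with values in $[0,n]$. Alcalde *et al.* [1] use the numbers of $\delta$-records at each value to estimate hazard rates, and identify their geometric laws.

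In this paper we use counts by value to prove Theorems 3.1 and 4.1 of [6] in full. The argument is the same for both signs of $\delta$ and for all tails. The counts are $|\delta|$-dependent, their means add up exactly to the centering of [6], and their covariances follow from Wald's identity. Comparing a count up to a given time with a count up to a given level is a familiar idea; see, for instance, Gnedin [5]. Here the comparison is a single inequality, valid with no hypothesis on the failure rates (Proposition 2.3). Those hypotheses are needed only to estimate deterministic sequences. We use no result of [6], and the one central limit theorem we need is classical and is proved in a few lines.

Section 2 contains all the probabilistic work on records. The theorems for $\delta<0$ and $\delta>0$ are deduced in Sections 3 and 4, where they keep the numbers they have in [6]. Sections 5 and 6 give examples and remarks, and the Appendix gives the normal approximation for finitely dependent variables.

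## 2. Notation and preliminary results

Fix an integer $\delta\neq0$. As in [6], assume that $p_k=P[X_1=k]>0$ for all $k\in\mathbb Z_+=\{0,1,\ldots\}$, and put $y_k=P[X_1>k]$. Thus $p_k=0$ and $y_k=1$ for $k<0$. Define
$$r_k=\frac{p_k}{y_{k-1}},\qquad s_k=\frac{p_{k+\delta}}{y_{k-1}},\qquad \theta(m)=\sum_{k=0}^m s_k,\qquad m(n)=\min\{j\in\mathbb Z_+:y_j<1/n\}.$$
Then
$$y_k=\prod_{i=0}^k(1-r_i),\qquad s_k=r_{k+\delta}\frac{y_{k+\delta-1}}{y_{k-1}},\qquad y_{m(n)}<\frac1n\le y_{m(n)-1}.\tag{2.1}$$
Since $y_k>0$ and $y_k\to0$, every $r_k$ is less than 1, $\sum_k r_k=\infty$ and $m(n)\to\infty$.

All our error terms are controlled by
$$a_m=\max\{y_{k+\delta}/y_k:\ k\in\mathbb Z,\ k\le m\}.$$
Note that $a_m\ge1$, that $s_k\le a_m$ for $k\le m$, and that $a_m=1$ if $\delta>0$.

We write $b_k\sim c_k$ if $b_k/c_k\to1$, and we use without comment that divergent series with equivalent, eventually positive terms have equivalent partial sums. A sequence $\{Y_k\}$ is *$d$-dependent* if $\{Y_k,k\le j\}$ and $\{Y_k,k>j+d\}$ are independent for each $j$. We take $M_0=-1$; any other choice changes $N_n$ by at most 1.

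For $k\in\mathbb Z_+$, let $T_k=\min\{i\ge1:X_i\ge k\}$, so that $\mathrm E[T_k]=1/y_{k-1}$. An observation $X_i$ equal to $k+\delta$ is a $\delta$-record if and only if $M_{i-1}<k$, that is, $i\le T_k$. Hence
$$W_k=\sum_{i=1}^{T_k}\mathbf 1_{\{X_i=k+\delta\}}\qquad\text{and}\qquad S_m=\sum_{k=0}^mW_k$$
count the $\delta$-records of the whole infinite sequence with value equal to $k+\delta$ and at most $m+\delta$, respectively.

**Proposition 2.1.** *The sequence $\{W_k,k\ge0\}$ is $|\delta|$-dependent, with $\mathrm E[W_k]=s_k$ and*
$$\mathrm E|W_k-s_k|^3\le7s_k(1+s_k)^2.$$

**Proof.** Fix $j\geq 0$ and let $l=j+1+\max\{\delta,0\}$. Given the truncated sequence $\{\min(X_i,l),i\ge1\}$, the successive observations that are at least $l$ are independent, each with the law of $X_1$ conditioned on $X_1\ge l$. The subsequence they form is therefore independent of the truncated sequence. If $k\le j$, both $k$ and $k+\delta$ are less than $l$, so $W_k$ is a function of the truncated sequence. If $k>j+|\delta|$, both are at least $l$, so $W_k$ is a function of the subsequence. This proves $|\delta|$-dependence.

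If $\delta>0$, then $W_k=\mathbf 1_{\{X_{T_k}=k+\delta\}}$ is Bernoulli with mean $s_k$. If $\delta<0$, then $W_k$ counts the visits to $k+\delta$ before the first visit to the disjoint set $[k,\infty)$, so it is geometric on $\mathbb Z_+$ with mean $s_k$ (it vanishes if $k+\delta<0$). In both cases $\mathrm E[W_k^3]\le s_k+6s_k^2+6s_k^3$, and the bound follows from $|W_k-s_k|^3\le W_k^3+s_k^3$. □

**Proposition 2.2.** *Let $V_m=\sum_{k=0}^mv_k$, where*
$$v_k=\begin{cases}s_k\,(y_{k+\delta}+y_{k+\delta-1}-y_{k-1})/y_{k-1},&\text{for }\delta<0,\\[2pt] s_k\,\bigl(1-s_k-2\sum_{i=1}^{\delta}s_{k+i}\bigr),&\text{for }\delta>0.\end{cases}\tag{2.2}$$
*Then $|\operatorname{Var}(S_m)-V_m|\le2\delta^2a_m^2$.*

**Proof.** Let $f_k(x)=\mathbf 1_{\{x=k+\delta\}}-s_k\mathbf 1_{\{x\ge k\}}$, so that $\mathrm E[f_k(X_1)]=0$. Exactly one of $X_1,\ldots,X_{T_k}$ is at least $k$, whence
$$W_k-s_k=\sum_{i\ge1}\mathbf 1_{\{T_k\ge i\}}f_k(X_i).$$
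The event $\{T_k\ge i\}$ depends only on $X_1,\ldots,X_{i-1}$. Terms with different indices $i$ are thus orthogonal, even for different values of $k$, and the series converges in $L^2$ because $\mathrm E[T_k]<\infty$. For $j\le k$ we have $T_j\le T_k$, and we obtain Wald's identity
$$\operatorname{Cov}(W_j,W_k)=\mathrm E[T_j]\,\mathrm E[f_j(X_1)f_k(X_1)].$$
The last expectation equals $p_{j+\delta}f_k(j+\delta)+s_jp_{k+\delta}\mathbf 1_{\{k+\delta<j\}}$, since $\mathrm E[f_k(X_1)\mathbf 1_{\{X_1\ge j\}}]=-p_{k+\delta}\mathbf 1_{\{k+\delta<j\}}$. Therefore
$$\operatorname{Cov}(W_j,W_k)=s_j\Bigl(\mathbf 1_{\{k=j\}}-s_k\mathbf 1_{\{k\le j+\delta\}}+\frac{p_{k+\delta}}{y_{j-1}}\mathbf 1_{\{k<j-\delta\}}\Bigr),\qquad j\le k.\tag{2.3}$$
Summing over $k$, and using $\sum_{j<k<j-\delta}p_{k+\delta}=y_{j+\delta}-y_{j-1}$ when $\delta<0$, we get
$$\operatorname{Var}(W_j)+2\sum_{k>j}\operatorname{Cov}(W_j,W_k)=v_j.$$
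Hence $V_m-\operatorname{Var}(S_m)=2\sum_{j\le m<k}\operatorname{Cov}(W_j,W_k)$. By (2.3), this sum has at most $\delta^2$ non-zero terms. The modulus of each is at most 1 if $\delta>0$, and at most $s_jy_{j+\delta-1}/y_{j-1}\le a_m^2$ if $\delta<0$. □

The next inequality takes us from values back to time.

**Proposition 2.3.** *For all $n\ge1$, $\ \mathrm E|N_n-S_{m(n)}|\le3a_{m(n)}$.*

**Proof.** Write $m=m(n)$. A $\delta$-record counted by $N_n$ but not by $S_m$ is one of the first $n$ observations and exceeds $m+\delta$. By (2.1), the expected number of these is at most $ny_{m+\delta}\le a_mny_m\le a_m$.

A $\delta$-record counted by $S_m$ but not by $N_n$ occurs at a time $i$ with $n<i\le T_m$. Given the past, $X_i$ is a $\delta$-record with probability $y_{M_{i-1}+\delta}$ and an ordinary record with probability $y_{M_{i-1}}$. On $\{T_m\ge i\}=\{M_{i-1}<m\}$, the first probability is at most $a_m$ times the second. The expected number of these $\delta$-records is therefore at most
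$$a_m\sum_{i>n}P[X_i>M_{i-1},\,T_m\ge i]\le a_m\sum_{i>n}\Bigl(P[T_m=i]+\frac{P[T_m>i]}{i}\Bigr)\le a_m\Bigl(1+\frac{\mathrm E[T_m]}n\Bigr)\le2a_m.$$
The first inequality holds because $\{T_m>i\}$ is symmetric in $X_1,\ldots,X_i$, and at most one of these variables is strictly larger than all the others. The last one is (2.1). □

Together, the three propositions give the following criterion.

**Proposition 2.4.** *If*
$$V_m/a_m^2\to\infty\qquad\text{and}\qquad\sum_{k=0}^ms_k(1+s_k)=O(V_m),\tag{2.4}$$
*then*
$$\frac{N_n-\theta(m(n))}{\sqrt{V_{m(n)}}}\xrightarrow{D}N(0,1).\tag{2.5}$$

**Proof.** For large $m$, consider the centered, $|\delta|$-dependent variables $Y_k=(W_k-s_k)/\sqrt{V_m}$, $0\le k\le m$. By Proposition 2.2, the variance of their sum tends to 1. By Proposition 2.1 and $1+s_k\le2a_m$,
$$\sum_{k=0}^m\mathrm E|Y_k|^3\le\frac{14a_m}{V_m^{3/2}}\sum_{k=0}^ms_k(1+s_k)=O\Bigl(\frac{a_m}{\sqrt{V_m}}\Bigr)\to0.$$
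Lemma A.1 gives $(S_m-\theta(m))/\sqrt{V_m}\xrightarrow{D}N(0,1)$. Finally, $(N_n-S_{m(n)})/\sqrt{V_{m(n)}}\to0$ in $L^1$ by Proposition 2.3. □

## 3. Central limit theorems for δ < 0

For $\delta<0$ we have $y_{k+\delta}\ge y_{k-1}$ and $y_{k+\delta-1}\ge y_{k-1}+p_{k+\delta}$, so (2.1) and (2.2) give
$$v_k\ge s_k(1+s_k)\ge r_{k+\delta}.\tag{3.1}$$
Thus $V_m\uparrow\infty$, and the second condition in (2.4) always holds. It remains to check the first condition and to compare $V_m$ with the scaling sequences of [6].

**Proposition 3.1.** *Let $\delta<0$ and*
$$z_k=\sum_{i>k}s_i(y_{i+\delta}+y_{i+\delta-1}-y_{i-1}),\qquad k\ge-1.\tag{3.2}$$

(a) *If $\limsup_kr_k<1$, then $V_m/a_m^2\to\infty$ and $V_m\sim\sum_{k=0}^mz_kr_k/y_k$.*

(b) *If $\lim_kr_k=1$ and $\lim_k(1-r_k)/(1-r_{k-1})=1$, then $V_m/a_m^2\to\infty$ and $V_m\sim\sum_{k=0}^m(1-r_k)^{2\delta}$.*

**Proof.** By (2.1), $y_{k+\delta}/y_k=\prod_{i=k+\delta+1}^k(1-r_i)^{-1}$, a product of $|\delta|$ factors.

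(a) Here $\sup_kr_k<1$, so $a=\sup_ma_m$ is finite and $V_m/a_m^2\to\infty$. The $i$th term in (3.2) equals $v_iy_{i-1}$ and lies between 0 and $2s_iy_{i+\delta-1}\le2ap_{i+\delta}$. Hence $0\le z_k\le2ay_{k+\delta}\le2a^2y_k$. Moreover,
$$\frac{z_kr_k}{y_k}=\frac{z_k}{y_k}-\frac{z_k}{y_{k-1}}=\frac{z_k}{y_k}-\frac{z_{k-1}}{y_{k-1}}+v_k.$$
Summation gives $\sum_{k=0}^mz_kr_k/y_k=V_m+O(1)$.

(b) Let $u_k=(1-r_k)^\delta$. The hypotheses give $u_k\to\infty$, $u_{k-1}\sim u_k$ and $y_{k+\delta}/y_k\sim u_k$. Then $s_k\sim u_k$ by (2.1), and
$$v_k=s_k\Bigl((2-r_{k+\delta})\frac{y_{k+\delta-1}}{y_{k-1}}-1\Bigr)\sim u_k^2.$$
So $V_m\sim\sum_{k=0}^mu_k^2$. Keeping only the last $l$ terms of this sum shows that $\liminf_mV_m/u_m^2\ge l$ for every $l$. Thus $y_{m+\delta}/y_m=o(\sqrt{V_m})$. Since $V_m\uparrow\infty$, the running maximum $a_m$ is also $o(\sqrt{V_m})$. □

**Theorem 3.1** (Gouet, López and Sanz [6]). *Let $\delta<0$, with $z_k$ given by* (3.2).

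(a) *If $\limsup_kr_k<1$, then*
$$\frac{N_n-\theta(m(n))}{\sqrt{\sum_{k=0}^{m(n)}z_kr_k/y_k}}\xrightarrow{D}N(0,1).$$

(b) *If $\lim_kr_k=1$ and $\lim_k(1-r_k)/(1-r_{k-1})=1$, then*
$$\frac{N_n-\theta(m(n))}{\sqrt{\sum_{k=0}^{m(n)}(1-r_k)^{2\delta}}}\xrightarrow{D}N(0,1).$$

**Proof.** By (3.1) and Proposition 3.1, conditions (2.4) hold and each denominator is equivalent to $\sqrt{V_{m(n)}}$. Apply Proposition 2.4. □

## 4. Central limit theorems for δ > 0

For $\delta>0$ we have $a_m=1$ and, by (2.1),
$$s_k=r_{k+\delta}\,e_k\le1,\qquad\text{where }e_k=(1-r_k)\cdots(1-r_{k+\delta-1}).\tag{4.1}$$

**Proposition 4.1.** *Let $\delta>0$, $\lim_kr_k=r\in[0,1]$ and $c=1-(2\delta+1)r(1-r)^\delta$. Then $c>0$. If $\theta(m)\to\infty$, then $V_m\sim c\,\theta(m)$ and* (2.4) *holds.*

**Proof.** The maximum of $x(1-x)^\delta$ on $[0,1]$ is $(\delta+1)^{-1}(1+1/\delta)^{-\delta}\le1/(2\delta+2)$, so $c>0$. By (4.1), $s_k\to r(1-r)^\delta$, and (2.2) gives $v_k\sim cs_k$. Hence $V_m\sim c\,\theta(m)\to\infty$, while $\sum_{k=0}^ms_k(1+s_k)\le2\theta(m)$. □

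**Theorem 4.1** (Gouet, López and Sanz [6]). *Let $\delta>0$ and $\lim_kr_k=r\in[0,1]$.*

(a) *If $r<1$, then*
$$(\log n)^{-1/2}\bigl(N_n-\theta(m(n))\bigr)\xrightarrow{D}N(0,\sigma_r^2),$$
*where $\sigma_0=1$ and, for $r\ne0$,*
$$\sigma_r^2=-\frac{r(1-r)^\delta\bigl((1-r)^{\delta+1}-(1+2\delta r)(1-r)^\delta+1\bigr)}{\log(1-r)}.$$

(b) *If $r=1$ and $\sum_{k=0}^\infty e_k=\infty$, then*
$$\frac{N_n-\theta(m(n))}{\sqrt{\sum_{k=0}^{m(n)}e_k}}\xrightarrow{D}N(0,1).$$
*If $r=1$ and $\sum_{k=0}^\infty e_k<\infty$, then $\lim_nN_n<\infty$ almost surely.*

**Proof.** (a) Let $\lambda=-r(1-r)^\delta/\log(1-r)$, with $\lambda=1$ if $r=0$. By (4.1), $s_k\sim-\lambda\log(1-r_{k+\delta})$, so that $\theta(m)\sim-\lambda\log y_{m+\delta}\to\infty$. Since $\sup_kr_k<1$, (2.1) gives $-\log y_{m(n)+\delta}=\log n+O(1)$. Propositions 4.1 and 2.4 now yield (2.5) with $V_{m(n)}\sim c\lambda\log n$. Finally, $c\lambda=\sigma_r^2$, because
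$$(1-r)^{\delta+1}-(1+2\delta r)(1-r)^\delta+1=c.$$

(b) Now $c=1$ and $s_k\sim e_k$. If $\sum_ke_k=\infty$, the same propositions yield (2.5) with $V_m\sim\sum_{k=0}^me_k$. Otherwise $\lim_nN_n=\sum_kW_k$ has finite expectation $\sum_ks_k$. □

## 5. Examples

**Example 5.1** *(Geometric).* Let $p_k=pq^k$, where $0<p<1$ and $q=1-p$, and take $\delta=-1$. Then $a_m=1/q$, and $s_k=p/q$ and $v_k=p/q^2$ for $k\ge1$. Since $m(n)=\log n/\log(1/q)+O(1)$, Proposition 2.4 gives the theorem of Bai *et al.* [3] for weak records:
$$(\log n)^{-1/2}\Bigl(N_n-\frac{p\log n}{q\log(1/q)}\Bigr)\xrightarrow{D}N\Bigl(0,\frac{p}{q^2\log(1/q)}\Bigr).$$

**Example 5.2** *(Oscillating failure rates).* Take $\delta=-1$, with $r_k=1/2$ for even $k$ and $r_k=k/(k+1)$ for odd $k$. Neither part of Theorem 3.1 applies. However, $v_{k+1}=r_k/(1-r_k)^2$, so $V_m\sim m^3/6$, while $a_m\le m+2$. Thus (2.5) still holds.

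**Example 5.3** *(Slowly decreasing failure rates).* Let $r_k=(k+2)^{-\alpha}$ with $0<\alpha<1/2$. For either sign of $\delta$, we have $v_k\sim s_k\sim r_k$, and (2.5) holds with $V_{m(n)}\sim\log n\sim m(n)^{1-\alpha}/(1-\alpha)$. The expansions
$$s_k=r_{k+\delta}-(\delta+o(1))r_k^2,\qquad-\log(1-r_k)=r_k+(\tfrac12+o(1))r_k^2$$
give
$$\theta(m(n))-\log n\sim-\Bigl(\delta+\frac12\Bigr)\frac{m(n)^{1-2\alpha}}{1-2\alpha}.$$
The centering can therefore be replaced by $\log n$ if and only if $\alpha>1/3$.

Corollaries 3.1(b) and 4.1(b) of [6] make this replacement when $\sum_{k\le m}r_k^2=o(\sqrt m)$, which here means $\alpha>1/4$. Those two corollaries thus need a stronger hypothesis. This does not affect Theorems 3.1 and 4.1.

## 6. Concluding remarks

Propositions 2.1–2.3 make no assumption on the failure rates, so they can be combined with any limit theorem for finitely dependent variables. Janson ([10], Theorem 1.1) shows that, for fixed $d$, the standardized row sums of a centered, square-integrable, $d$-dependent triangular array are asymptotically normal under Lindeberg's condition, formulated with the variance of the row sum. For $\delta>0$ we have $|W_k-s_k|\le1$, so that condition holds whenever $\operatorname{Var}(S_m)\to\infty$. By Propositions 2.2 and 2.3, it follows that (2.5) holds for $\delta>0$ under the sole assumption $V_m\to\infty$, whether or not the $r_k$ converge.

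## Appendix: Normal approximation for finitely dependent variables

The central limit theorem for $d$-dependent variables goes back to Hoeffding and Robbins [9] and Orey [12]. For completeness, we prove the form used above by the method of Stein [14] and Tikhomirov [16].

**Lemma A.1.** *Let $Y_0,\ldots,Y_m$ be centered and $d$-dependent, with $L=\sum_k\mathrm E|Y_k|^3<\infty$. Let their sum $U$ have variance $\sigma^2$ and characteristic function $\varphi$. Then*
$$\bigl|\varphi(t)-e^{-\sigma^2t^2/2}\bigr|\le(4d+1)^3L|t|^3,\qquad t\in\mathbb R.$$
*In particular, for fixed $d$, a sequence of such sums with $\sigma^2\to1$ and $L\to0$ converges in distribution to $N(0,1)$.*

**Proof.** With all indices restricted to $\{0,\ldots,m\}$, put
$$A_k=\sum_{|j-k|\le d}Y_j,\qquad B_k=\sum_{|j-k|\le2d}Y_j,\qquad R_k=\sum_{|j-k|\le2d}|Y_j|,\qquad Z_k=Y_kA_k-\mathrm E[Y_kA_k].$$
The centered variables $Y_k$ and $Z_k$ are independent of $U-A_k$ and $U-B_k$, respectively. Hence $\sigma^2=\sum_k\mathrm E[Y_kA_k]$ and
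$$\mathrm E[Y_ke^{\mathrm itU}]-\mathrm it\,\mathrm E[Y_kA_k]\varphi(t)=\mathrm E\bigl[Y_k(1-e^{-\mathrm itA_k}-\mathrm itA_k)e^{\mathrm itU}\bigr]+\mathrm it\,\mathrm E\bigl[Z_k(1-e^{-\mathrm itB_k})e^{\mathrm itU}\bigr].$$
The modulus of the right-hand side is at most
$$t^2\bigl(\tfrac12\mathrm E[R_k^3]+\mathrm E[R_k^3]+\mathrm E[R_k^2]\,\mathrm E[R_k]\bigr)\le3t^2\mathrm E[R_k^3].$$
By convexity, $\sum_k\mathrm E[R_k^3]\le(4d+1)^3L$. Since $\varphi'(t)=\mathrm i\sum_k\mathrm E[Y_ke^{\mathrm itU}]$, summation over $k$ gives
$$|\varphi'(t)+\sigma^2t\varphi(t)|\le3(4d+1)^3Lt^2.$$
The stated bound now follows from
$$\varphi(t)-e^{-\sigma^2t^2/2}=\int_0^te^{-\sigma^2(t^2-u^2)/2}\bigl(\varphi'(u)+\sigma^2u\varphi(u)\bigr)\,du.\qquad\square$$
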